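\documentclass[a4paper,11pt,intlimits,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\Vg{VMO_{+,{\rm gen}}}
\def\e{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title[The inverse problem for compact Hankel operators]
{An elementary solution of the inverse spectral problem for compact Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard and Grellier proved that a generic compact Hankel operator is
parametrized, homeomorphically and through an explicit formula, by its singular
values, those of the shifted operator, and two sequences of angles. We give a short
self-contained proof of this theorem. The operator is built directly from the data,
as in the work of Megretskii, Peller and Treil and of Liang and Treil. The key point
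of that construction, namely that the powers of a certain contraction tend to zero,
is obtained here by looking at a single eigenvector. The same construction gives the
continuity of the inverse map. Neither the Adamyan--Arov--Krein theorem, nor
symplectic geometry, nor the model theory of contractions is needed.
\end{abstract}
\maketitle

\section{Introduction}

To a sequence $c=(c_n)_{n\ge0}$ of complex numbers one associates the Hankel
operator $\Gamma_c$ on $\ell^2(\Z_+)$, with matrix $(c_{n+k})_{n,k\ge0}$. By the
classical theorems of Nehari and Hartman, for which we refer to \cite{P},
$\Gamma_c$ is compact exactly when $u=\sum_{n\ge0}c_nz^n$ lies in the space $VMO_+$
of functions of vanishing mean oscillation on $\T$ without negative frequencies,
and $\|\Gamma_c\|$ is an equivalent norm on this space.

Megretskii, Peller and Treil \cite{MPT} described the possible spectra of
selfadjoint Hankel operators. The spectrum does not determine $c$. G\'erard and
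Grellier found that uniqueness is restored if one also prescribes the spectrum of
$\Gamma_{\tilde c}$, where $\tilde c_n=c_{n+1}$.

\begin{theo}[G\'erard, Grellier \cite{GG2}]\label{real}
Let $(\lambda_j)_{j\ge1}$, $(\mu_j)_{j\ge1}$ be real sequences with
$$|\lambda_1|>|\mu_1|>|\lambda_2|>|\mu_2|>\dots\to0\ .$$
There is exactly one real sequence $c$ for which $\Gamma_c$ and $\Gamma_{\tilde c}$
are compact and have, respectively, the $\lambda_j$ and the $\mu_j$ as their non zero
eigenvalues, counted with multiplicity. The operator $\Gamma_c$ is injective if and
only if
$$\sum_{j=1}^\infty\Big(1-\frac{\mu_j^2}{\lambda_j^2}\Big)=\infty
\quad\text{and}\quad
\sup_N\frac1{\lambda_{N+1}^2}\prod_{j=1}^N\frac{\mu_j^2}{\lambda_j^2}=\infty\ ,$$
and then $\Gamma_{\tilde c}$ is injective too.
\end{theo}

The main theorem of \cite{GG2} deals with complex symbols, and is stated in the
Hardy space $L^2_+\subset L^2(\T)$, with orthonormal basis $(z^n)_{n\ge0}$. Scalar
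products $(\cdot|\cdot)$ are linear in the first variable. Let $\Pi$ be the
orthogonal projector onto $L^2_+$, and let $S$ be multiplication by $z$ on $L^2_+$.
For $u\in VMO_+$, put
$$H_u(h)=\Pi(u\overline h)\ ,\qquad K_u=H_uS=S^*H_u\ .$$
These are the operators $\Gamma_c$ and $\Gamma_{\tilde c}$, $c=\hat u$, composed with
the conjugation of Fourier coefficients. They are compact, antilinear, and
\emph{selfadjoint}, which for an antilinear operator $H$ means $(Hx|y)=(Hy|x)$. Since
$H_u(1)=u$ and $SS^*=I-(\cdot|1)1$, we have
\begin{equation}\label{Ku2}
K_u^2=H_u^2-(\cdot|u)u\ .
\end{equation}
Let $\Vg$ be the set of those $u\in VMO_+$ for which the positive eigenvalues
$\rho_j^2$ of $H_u^2$ and $\sigma_j^2$ of $K_u^2$ are simple and form two infinite
sequences with
\begin{equation}\label{interlace}
\rho_1>\sigma_1>\rho_2>\sigma_2>\dots\to0\ .
\end{equation}
For such $u$, antilinearity provides unit vectors $e_j,f_j$, unique up to sign, with
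$H_ue_j=\rho_je_j$ and $K_uf_j=\sigma_jf_j$. The numbers $(u|e_j)=\rho_j(e_j|1)$ and
$(u|f_j)$ are not zero, since otherwise (\ref{Ku2}) would give a positive eigenvalue
common to $H_u^2$ and $K_u^2$. We can thus set
$$\varphi_j=\arg(1|e_j)^2,\quad\theta_j=\arg(u|f_j)^2,\qquad
\zeta_{2j-1}=\rho_je^{-i\varphi_j},\quad\zeta_{2j}=\sigma_je^{-i\theta_j}.$$
The sequence $\chi(u):=(\zeta_j)_{j\ge1}$ belongs to
$$\Xi=\{(\zeta_j)_{j\ge1}\ :\ \zeta_j\in\C,\ |\zeta_1|>|\zeta_2|>|\zeta_3|>\dots\to0\}\ .$$
We give $\Xi$ the topology of uniform convergence. As the moduli decrease to $0$, it
is also the topology of coordinatewise convergence. For any $\zeta\in\Xi$ we write
$\rho_j=|\zeta_{2j-1}|$ and $\sigma_j=|\zeta_{2j}|$, and we define $\nu_j>0$,
$\kappa_m>0$ by
\begin{equation}\label{nukappa}
\nu_j^2=\Big(1-\frac{\sigma_j^2}{\rho_j^2}\Big)
\prod_{k\ne j}\frac{\rho_j^2-\sigma_k^2}{\rho_j^2-\rho_k^2}\ ,\qquad
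\kappa_m^2=(\rho_m^2-\sigma_m^2)
\prod_{k\ne m}\frac{\sigma_m^2-\rho_k^2}{\sigma_m^2-\sigma_k^2}\ .
\end{equation}
Here is the statement to be proved. In it, $\ell^2$ is indexed by $j\ge1$, and
$x.y=\sum_jx_jy_j$.

\begin{theo}[G\'erard, Grellier \cite{GG2}]\label{main}
The map $\chi:\Vg\to\Xi$ is a homeomorphism. For every $\zeta\in\Xi$, the sequences
$X=(\nu_j\zeta_{2j-1})_{j\ge1}$ and $Y=(\nu_j)_{j\ge1}$ belong to $\ell^2$, the matrix
\begin{equation}\label{A}
A_{jk}=\sum_{m=1}^\infty
\frac{\nu_j\nu_k\,\zeta_{2k-1}\,\kappa_m^2\,\zeta_{2m}}
{(\rho_j^2-\sigma_m^2)(\rho_k^2-\sigma_m^2)}\ ,\qquad j,k\ge1\ ,
\end{equation}
defines a contraction $A$ of $\ell^2$, and $u=\chi^{-1}(\zeta)$ is given by
\begin{equation}\label{formula}
\hat u(n)=X.A^nY\ ,\qquad n\ge0\ .
\end{equation}
\end{theo}

Let us compare our proof with the earlier ones. In \cite{GG2}, the surjectivity of
$\chi$ is deduced from the finite rank case, which had been settled in \cite{GG1} by
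means of Hamiltonian flows. The passage to the limit, and also the continuity of
$\chi^{-1}$, rest on a compactness result derived from the Adamyan--Arov--Krein
theorem \cite{AAK}. Multiple singular values were later included in \cite{GG3}.

A second method goes back to \cite{MPT}, and was applied to positive operators in
\cite{GP}. One builds from the data a contraction $T$ which should be a copy of $S^*$
on the closed range of $H_u$, and the problem becomes that of showing that $T^n\to0$
strongly. In this way Liang and Treil \cite{LT1} obtained the simplest proof of
Theorem \ref{real} known to us, and they treated complex symbols and multiplicities
in \cite{LT2}. To prove that $T^n\to0$, the paper \cite{LT1} intertwines $T$ with a
second contraction by means of the L\"owner--Heinz inequality, factorizes this
contraction, shows through an invariant subspace argument that it strictly decreases
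norms, and appeals to the Sz.-Nagy--Foia\c s functional model. For non compact
operators, G\'erard, Pushnitski and Treil \cite{GPT} study the same question with the
Clark model.

We follow the second method. The contraction $T$, the isometry $V$ and the uniqueness
argument of Section 3 are those of \cite{MPT,LT1,LT2,GPT}, and formula
(\ref{formula}) was already obtained from the compressed shift in \cite{GG2}. Our
contribution consists of two simplifications. First, the whole stability argument is
replaced by Lemma \ref{stable}, whose proof takes a few lines and needs no
auxiliary contraction, no operator inequality of L\"owner--Heinz type and no dilation.
Second, the continuity of $\chi^{-1}$, which is not part of the theorem of \cite{LT1},
is read off the construction, because a weak limit of isometries which is an isometry
is a strong limit. Apart from the description of $VMO_+$ recalled above, we only use
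basic facts on compact selfadjoint operators and on holomorphic functions.

The paper is arranged as follows. Section 2 contains the stability lemma and the facts
we need about rank one perturbations. Theorem \ref{main} and the first part of Theorem
\ref{real} are proved in Section 3. Section 4, which plays no role in the proof of
Theorem \ref{main}, gives the injectivity criterion of Theorem \ref{real}.

\section{Preliminary results}

\subsection{A stability lemma}
The proof below combines two known ideas. One is that a compact positive solution of
$TLT^*=L$ forces the contraction $T$ to have a unitary part, see Douglas \cite{D} and
Duggal \cite{Du}. The other is to test a Lyapunov equation on an eigenvector, as is
done for finite dimensional balanced systems \cite{PS}.

\begin{Lemma}\label{stable}
On a complex Hilbert space, let $T$ be a contraction, $P\ge0$ a compact operator and
$X$ a vector such that
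\begin{equation}\label{stein}
TPT^*=P-(\cdot|X)X\ .
\end{equation}
If no eigenvector of $P$ is orthogonal to $X$, then $T^nPT^{*n}\to0$ strongly.
\end{Lemma}

\begin{proof}
By iteration of (\ref{stein}), the nonnegative operators $T^nPT^{*n}$ decrease to the
strong limit
$$L=P-\sum_{k\ge0}(\cdot|T^kX)T^kX\ .$$
We have $TLT^*=L$, and $L$ is compact because $0\le L\le P$. Suppose that
$\lambda=\|L\|>0$. Then $E=\ker(L-\lambda)$ is non zero and finite dimensional. For
$x\in E$,
$$\lambda\|x\|^2=(LT^*x|T^*x)\le\lambda\|T^*x\|^2\le\lambda\|x\|^2\ ,$$
so that $T^*$ maps $E$ isometrically into $E$. Choose $x\in E\setminus\{0\}$ with
$T^*x=\omega x$, $|\omega|=1$. Testing (\ref{stein}) on $x$ gives
$(Px|x)=(Px|x)-|(x|X)|^2$. Hence $(x|T^kX)=\omega^k(x|X)=0$ for every $k\ge0$, and
$Px=Lx=\lambda x$. Thus $x$ is an eigenvector of $P$ orthogonal to $X$, a
contradiction.
\end{proof}

\subsection{Rank one perturbations}
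The next two lemmas say that two interlacing spectra determine a rank one
perturbation. This is classical: see Krein's theorem on meromorphic functions
preserving a half plane \cite[Chapter VII]{L}, and the versions in \cite{GG2,LT1}. We
include the proofs. Fix $\zeta\in\Xi$ and set
$$F(s)=\prod_{k=1}^\infty\frac{s-\sigma_k^2}{s-\rho_k^2}
=\prod_{k=1}^\infty\Big(1+\frac{\rho_k^2-\sigma_k^2}{s-\rho_k^2}\Big)\ .$$
By (\ref{interlace}), $\sum_{k\ge N}(\rho_k^2-\sigma_k^2)\le\rho_N^2$. Therefore $F$ is
meromorphic on $\C\setminus\{0\}$, its zeros are the $\sigma_m^2$, its poles are the
$\rho_j^2$, and all of them are simple. For the same reason the products in
(\ref{nukappa}), whose factors are positive, converge to positive limits, and
differentiating $F$ at a zero gives
\begin{equation}\label{Fprime}
F'(\sigma_m^2)=-\kappa_m^{-2}\ .
\end{equation}
Moreover \emph{each $\nu_j$ is a continuous function of $\zeta$}. Indeed, in the product
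defining $\nu_j^2$, the factors with $k\ge N>j$ contribute a number between $1$ and
$\exp\big(\rho_N^2/(\rho_j^2-\rho_N^2)\big)$.

\begin{Lemma}\label{fractions}
We have
$$\sum_{j=1}^\infty\nu_j^2=1-\prod_{k=1}^\infty\frac{\sigma_k^2}{\rho_k^2}\le1\ ,\qquad
F(s)=1-\sum_{j=1}^\infty\frac{\rho_j^2\nu_j^2}{\rho_j^2-s}\ .$$
\end{Lemma}

\begin{proof}
For $j\le N$, define $\nu_{j,N}^2$ as in (\ref{nukappa}), keeping only the factors with
$k\le N$. Decomposition into partial fractions gives
$$\prod_{k\le N}\frac{s-\sigma_k^2}{s-\rho_k^2}
=1-\sum_{j\le N}\frac{\rho_j^2\nu_{j,N}^2}{\rho_j^2-s}\ .$$
The factors with $k>j$ exceed $1$, so $\nu_{j,N}^2$ increases to $\nu_j^2$ as
$N\to\infty$. The first identity follows by monotone convergence at $s=0$, and then the
second one by dominated convergence.
\end{proof}

Let $(\e_j)_{j\ge1}$ be the canonical basis of $\ell^2$. From now on, $P$ is the diagonal
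operator $P\e_j=\rho_j^2\e_j$.

\begin{Lemma}\label{borg}
Let $Z\in\ell^2$ have no vanishing coordinate. The set of non zero eigenvalues of
$P-(\cdot|Z)Z$ is $\{\sigma_m^2,\ m\ge1\}$ if and only if $|Z_j|=\rho_j\nu_j$ for every
$j$. In this case these eigenvalues are simple, and
$g_m=\kappa_m(P-\sigma_m^2)^{-1}Z$ is a unit eigenvector for $\sigma_m^2$, with
$(Z|g_m)=\kappa_m$.
\end{Lemma}

\begin{proof}
Put
$$F_Z(s)=1-((P-s)^{-1}Z|Z)=1-\sum_{j=1}^\infty\frac{|Z_j|^2}{\rho_j^2-s}\ ,$$
and consider the eigenvalue equation $(P-s)x=(x|Z)Z$ with $s\ne0$. If $s=\rho_j^2$, its
$j$-th coordinate gives $(x|Z)=0$, so $x\in\C\e_j$, and then $x=0$. For other values of
$s$, the solution $x$ must be a multiple of $(P-s)^{-1}Z$, and this vector is a solution
exactly when $F_Z(s)=0$. The non zero eigenvalues are therefore simple, and they are the
zeros of $F_Z$ in $\C\setminus\{0\}$. These zeros are real, and they are simple since
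$F_Z'(s)=-\|(P-s)^{-1}Z\|^2$ for real $s$.

If $|Z_j|=\rho_j\nu_j$ for all $j$, then $F_Z=F$ by Lemma \ref{fractions}. Its zeros are
the $\sigma_m^2$, and the assertions on $g_m$ follow from (\ref{Fprime}) and
$F(\sigma_m^2)=0$.

Conversely, assume that the zeros of $F_Z$ are the $\sigma_m^2$. Then
$G(w)=F_Z(1/w)/F(1/w)$ extends to an entire function without zeros, with $G(0)=1$. It is
real on $\R$, hence positive there. For $s\notin\R$, the partial fraction expansions show
that $F_Z(s)$ and $F(s)$ lie in the same open half plane, upper or lower. So $G$ omits
$(-\infty,0]$, and Liouville's theorem applied to $1/(1+\sqrt G)$ gives $G=1$. Comparing
the residues of $F_Z$ and $F$, we get $|Z_j|=\rho_j\nu_j$.
\end{proof}

\section{Proof of Theorem \ref{main} and of the first part of Theorem \ref{real}}

It is convenient to rephrase the definition of $\chi$. For $u\in\Vg$, let $\tilde e_j$
and $\tilde f_m$ be the unit eigenvectors of $H_u^2$ and $K_u^2$, for $\rho_j^2$ and
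$\sigma_m^2$, normalized by
$$(1|\tilde e_j)>0\ ,\qquad(u|\tilde f_m)>0\ .$$
Then $\tilde e_j=\pm e^{i\varphi_j/2}e_j$ and $\tilde f_m=\pm e^{i\theta_m/2}f_m$, so
that $\zeta=\chi(u)$ is characterized by
\begin{equation}\label{chi}
H_u\tilde e_j=\zeta_{2j-1}\tilde e_j\ ,\qquad K_u\tilde f_m=\zeta_{2m}\tilde f_m\ .
\end{equation}

\subsection{The surjectivity of $\chi$}\label{onto}
Let $\zeta\in\Xi$. By Lemma \ref{fractions}, $Y=(\nu_j)$ belongs to $\ell^2$ and
$\|Y\|\le1$. Define on $\ell^2$
$$Hx=\sum_{j\ge1}\zeta_{2j-1}(\e_j|x)\,\e_j\ .$$
This antilinear operator is selfadjoint, compact and injective, it has dense range, and
$H^2=P$, $HY=X$. Lemma \ref{borg} applies to $Z=X$, and gives an orthonormal sequence
$g_m=\kappa_m(P-\sigma_m^2)^{-1}X$ such that the compact selfadjoint operator
$P-(\cdot|X)X$ equals $\sum_m\sigma_m^2(\cdot|g_m)g_m$. Hence the selfadjoint antilinear
operator
\begin{equation}\label{K}
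Kx=\sum_{m\ge1}\zeta_{2m}(g_m|x)\,g_m
\end{equation}
satisfies $K^2=P-(\cdot|X)X$. As $(X|x)=(Hx|Y)$, this yields
$$\|Kx\|^2=\|Hx\|^2-|(Hx|Y)|^2\ .$$
Consequently the linear map $Hx\mapsto Kx$ extends to a contraction $T$ of $\ell^2$, and
\begin{equation}\label{T}
TH=K=HT^*\ ,\qquad\|x\|^2-\|Tx\|^2=|(x|Y)|^2\ .
\end{equation}
The equality $K=HT^*$ comes from $(HT^*x|y)=(Hy|T^*x)=(Ky|x)=(Kx|y)$.

Now $TPT^*=(TH)(HT^*)=K^2=P-(\cdot|X)X$. The eigenvectors of $P$ are the multiples of the
$\e_j$, and $X_j\ne0$ for every $j$. By Lemma \ref{stable},
$$\|T^nHx\|^2=\|HT^{*n}x\|^2=(T^nPT^{*n}x|x)\to0\ .$$
Since $H$ has dense range and $\|T\|\le1$, we conclude that $T^n\to0$ strongly. Applying
the last identity of (\ref{T}) to $T^nx$ and summing over $n$, we find that
\begin{equation}\label{V}
Vx=\sum_{n\ge0}(T^nx|Y)\,z^n
\end{equation}
defines an \emph{isometry} $V:\ell^2\to L^2_+$. Clearly $VT=S^*V$ and $V^*z^n=T^{*n}Y$.

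Set $u=VX$. For every $n\ge0$,
$$VHV^*z^n=VHT^{*n}Y=VT^nX=S^{*n}u=\Pi(u\overline z^n)\ .$$
Therefore
\begin{equation}\label{equiv}
H_u=VHV^*\ ,\qquad K_u=S^*VHV^*=VKV^*\ .
\end{equation}
In particular $H_u$ is compact and $u\in\Vg$. Since $(1|V\e_j)=(Y|\e_j)=\nu_j>0$ and
$(u|Vg_m)=(X|g_m)=\kappa_m>0$, we have $\tilde e_j=V\e_j$ and $\tilde f_m=Vg_m$. By
(\ref{chi}) and (\ref{equiv}), $\chi(u)=\zeta$.

\subsection{Injectivity and the explicit formula}
Keep the above notation, and let $v\in\Vg$ be any symbol with $\chi(v)=\zeta$. Let
$\tilde e_j,\tilde f_m$ now refer to $v$, and define an isometry $W:\ell^2\to L^2_+$ by
$W\e_j=\tilde e_j$. By (\ref{chi}), $H_v=WHW^*$. Thus $v=H_v(1)=WZ$ with $Z=HW^*1$, and
(\ref{Ku2}) becomes
$$K_v^2=W\big(P-(\cdot|Z)Z\big)W^*\ .$$
The coordinates $(1|\tilde e_j)$ of $W^*1$ are positive, and
$|Z_j|=\rho_j(1|\tilde e_j)$. Lemma \ref{borg} then forces $W^*1=Y$ and $Z=X$. Hence
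$Wg_m$ is a unit eigenvector of $K_v^2$ for $\sigma_m^2$ with $(v|Wg_m)=\kappa_m>0$. In
other words $Wg_m=\tilde f_m$, and $K_v=WKW^*$ by (\ref{chi}). It follows that
$$S^*WH=S^*H_vW=K_vW=WK=WTH\ ,$$
so $S^*W=WT$ by density. Finally
$$\hat v(n)=(S^{*n}WX|1)=(T^nX|Y)=\hat u(n)\ ,$$
and $\chi$ is injective.

It remains to write this expression in coordinates. We have
$\zeta_{2j-1}T\e_j=TH\e_j=K\e_j$ and
$(g_m|\e_j)=\kappa_m\nu_j\zeta_{2j-1}/(\rho_j^2-\sigma_m^2)$, whence
$$(T\e_j|\e_k)=\frac1{\zeta_{2j-1}}\sum_{m\ge1}\zeta_{2m}(g_m|\e_j)(g_m|\e_k)=A_{jk}\ ,$$
the series being absolutely convergent by Bessel's inequality. So $A$ is the transpose of
$T$, and is a contraction. As $Y$ is real, $\hat u(n)=(T^nX).Y=X.A^nY$, which is
(\ref{formula}).

\subsection{The continuity of $\chi$ and of $\chi^{-1}$}
Recall the following standard consequence of the min-max formula and of Cauchy's formula
for spectral projectors. If a sequence of compact nonnegative operators converges in
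norm, then the $j$-th eigenvalues converge. If the limiting eigenvalue is positive and
simple, then the corresponding rank one projectors converge in norm too.

The vectors $\tilde e_j$ and $\tilde f_m$ are obtained by applying such projectors to $1$
and to $u$, and normalizing. So they depend continuously on $u\in\Vg$, and the same is
true of $\zeta_{2j-1}=(H_u\tilde e_j|\tilde e_j)$ and
$\zeta_{2m}=(K_u\tilde f_m|\tilde f_m)$. Thus $\chi$ is continuous.

Conversely, let $\zeta^{(p)}\to\zeta$ in $\Xi$, and mark with an index $p$ the objects of
Subsection \ref{onto} built from $\zeta^{(p)}$. Clearly $H_p\to H$ in norm. Since
$\|Y_p\|\le1$ and each $\nu_j$ is continuous, $Y_p\to Y$ weakly, and so $X_p=H_pY_p\to X$
in norm by the compactness of $H$. Hence $K_p^2\to K^2$ in norm, and the normalized
projection $g_{m,p}$ of $X_p$ onto the $m$-th eigenline of $K_p^2$ tends to $g_m$. The
terms $m\ge N$ in (\ref{K}) add up to an operator of norm $|\zeta_{2N}|$, and likewise for
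$K_p$, so $K_p\to K$ in norm. Then
$$T_pHx=K_px+T_p(H-H_p)x\to Kx=THx\ ,$$
and the contractions $T_p$ converge strongly to $T$. By (\ref{V}), each Fourier
coefficient of $V_px$ tends to that of $Vx$. Since $\|V_px\|=\|x\|=\|Vx\|$, we obtain
$V_px\to Vx$ in $L^2_+$. Therefore
$$H_{u_p}=\sum_{j\ge1}\zeta^{(p)}_{2j-1}(V_p\e_j|\cdot)\,V_p\e_j\ \longrightarrow\
\sum_{j\ge1}\zeta_{2j-1}(V\e_j|\cdot)\,V\e_j=H_u$$
in operator norm, because each term converges in norm and the tails $j\ge N$ have norms
$|\zeta^{(p)}_{2N-1}|$ and $|\zeta_{2N-1}|$. This means that $u_p\to u$ in $VMO_+$.
Theorem \ref{main} is proved.\qed

\subsection{Real symbols}
Let $u\in\Vg$ have real Fourier coefficients $c_n$. The real symmetric operators
$\Gamma_c$ and $\Gamma_{\tilde c}$ agree with $H_u$ and $K_u$ on real sequences. Their real
unit eigenvectors for non zero eigenvalues are therefore the $\pm\tilde e_j$ and the
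$\pm\tilde f_m$, and by (\ref{chi}) these eigenvalues are the $\zeta_{2j-1}$ and the
$\zeta_{2m}$. Hence a real sequence $c$ solves the problem of Theorem \ref{real} if and
only if $u=\sum c_nz^n$ belongs to $\Vg$ and
$\chi(u)=(\lambda_1,\mu_1,\lambda_2,\mu_2,\dots)$. By Theorem \ref{main}, exactly one
symbol has this property, and its coefficients are real by (\ref{formula}).

\section{Proof of the second part of Theorem \ref{real}}

The remaining assertions are the real case of the following criterion from \cite{GG2}.
The computation in the second half of the proof is essentially the one given there.

\begin{proposition}
For $u\in\Vg$, the operator $H_u$ is injective if and only if
\begin{equation}\label{kernel}
\sum_{j=1}^\infty\Big(1-\frac{\sigma_j^2}{\rho_j^2}\Big)=\infty
\quad\text{and}\quad
\sup_N\frac1{\rho_{N+1}^2}\prod_{j=1}^N\frac{\sigma_j^2}{\rho_j^2}=\infty\ .
\end{equation}
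In this case $K_u$ is injective as well.
\end{proposition}

\begin{proof}
Let $R$ be the range of $H_u$, so that $\overline R=(\ker H_u)^\perp$. We first show that
$H_u$ is injective exactly when $1\in\overline R\setminus R$. If $1\notin\overline R$, the
kernel is not trivial. If $1=H_uw$, then $H_u(Sw)=S^*1=0$, and again it is not trivial.
Assume now that $1\in\overline R\setminus R$. If $K_uw=0$, then $H_uw$ is a constant, which
must be $0$. Thus $\ker K_u\subset\ker H_u$. Any $h\in\ker H_u$ is orthogonal to $1$, so
$h=Sw$ with $w\in\ker K_u\subset\ker H_u$. By iteration, all the Fourier coefficients of
$h$ vanish. Both kernels are therefore trivial.

By (\ref{equiv}), $\overline R$ is the range of $V$. Since $V^*1=Y$, we have
$1\in\overline R$ if and only if $\|Y\|=1$. By Lemma \ref{fractions}, this is the first
condition in (\ref{kernel}). Assume that it holds. Then $1=VY$, so $1\in R$ if and only if
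$Y$ is in the range of $H$, that is, $\sum\nu_j^2/\rho_j^2<\infty$. For $t>0$, Lemma
\ref{fractions} and $\sum\nu_j^2=1$ give
$$\sum_{j=1}^\infty\frac{\nu_j^2}{\rho_j^2+t}=\frac{F(-t)}t
=\sup_N\ \frac1{t+\rho_1^2}\prod_{k=1}^N\frac{t+\sigma_k^2}{t+\rho_{k+1}^2}\ ,$$
the factors of the last product being larger than $1$. They increase as $t$ decreases to
$0$. Taking the supremum over $t>0$, we see that $\sum\nu_j^2/\rho_j^2$ equals the supremum
in (\ref{kernel}), which concludes the proof.
\end{proof}

\end{document}
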